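\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Rm}{\mathrm{Riem}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}

\title{Sharp stability thresholds and nonlinear instability\\ of an exact gravitational wave in the Bianchi IV universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact vacuum plane wave in the Bianchi IV universe, with wave parameter $0<\omega<1$, is studied under perturbations without symmetry. Stability is measured by the scalar invariants $I_m=\nabla^m\Rm\cdot\nabla^m\Rm$, normalized by the expansion rate. Their optimal late-time rates are found for localized solutions of the linearized Einstein equations. All the normalized invariants decay when $\omega\ge1/2$, and the $m$-th one can grow without bound exactly when $\omega\le(m+1)/(2m+3)$. The same growth is then shown to occur in exact vacuum solutions whose Cauchy data are arbitrarily close to those of the wave. Hence the wave is nonlinearly unstable for every $\omega<1/2$, and for $\omega\le1/3$ the normalized Kretschmann scalar itself is unbounded. The results also cover the plane waves of types VI$_h$ and VII$_h$.
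\end{abstract}

\noindent\textbf{Keywords:} exact gravitational waves, Bianchi universes, curvature invariants, nonlinear instability, gluing of initial data.

\noindent\textbf{MSC 2020:} 83C35, 83C25, 83C05.

\section{Introduction}

The direct detection of gravitational waves \cite{LIGO} has renewed interest in the part that strong waves may have played in the early universe. Among the few exact models of such waves are the vacuum plane waves of Bianchi types IV, VI$_h$ and VII$_h$ \cite{Siklos}. They attract open sets of spatially homogeneous cosmologies at late times \cite{HW,HHC}. Their physical relevance depends on whether they also withstand inhomogeneous perturbations.

Earlier studies of this question are linear. Barrow and Tsagas \cite{BT} examined a restricted class of perturbations of the type VII$_h$ wave and found that large shear favours growth. Hervik and Coley \cite{HC} argued, from a formal analysis of expansion-normalized frame variables, that this wave is unstable for all values of its parameters. For general plane waves, Harte \cite{Harte} constructed the gravitational Green function and showed that perturbations of curvature scalars obey Huygens' principle. Araneda \cite{Araneda} represented linear perturbations locally by a scalar potential.

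The type IV wave was recently considered by Osetrin \cite{Osetrin}. He constructed linear perturbations that depend on the wave variable and on the proper time of a free observer, found time-bounded ones for $1/2<\omega<1$, and inferred that the wave is stable. That family does not represent general initial data. General perturbations, the range $\omega\le1/2$ and the nonlinear equations were left open.

This paper treats all localized linear perturbations for all parameter values, and obtains optimal gauge-invariant rates (Theorem \ref{thm:lin}). Its main result is that the growth found for $\omega<1/2$ occurs in the full Einstein equations (Theorem \ref{thm:nonlin}). More generally, every Bianchi plane wave with a transverse expansion exponent of real part less than $1/2$ is nonlinearly unstable, in the sense that a normalized curvature invariant becomes unbounded.

\section{The method of curvature invariants}

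We use the signature $(-+++)$. A plane wave in Rosen coordinates is
\begin{equation}\label{rosen}
g_0=-2\,du\,dv+|E(u)\,dx|^2,\qquad x\in\mathbb R^2 .
\end{equation}
The $2\times2$ matrix $E$ is chosen so that $\chi=E'E^{-1}$ is symmetric. Put
\[
\gamma=E^TE,\qquad r_0=(\det E)^{1/2},\qquad H=\chi'+\chi^2,\qquad L=\partial_v,\qquad \theta=E\,dx,
\]
and let $e_1,e_2$ be the transverse frame dual to $\theta$. Then $\nabla L=0$, $\nabla_ue_i=\nabla_ve_i=0$ and $\nabla_{e_i}e_j=\chi_{ij}L$. The forms $du\wedge\theta^i$ are therefore parallel, and
\begin{equation}\label{riem}
\nabla^m\Rm=-H^{(m)}_{ij}\,du^{\otimes m}\otimes(du\wedge\theta^i)\otimes(du\wedge\theta^j).
\end{equation}
The vacuum equations reduce to $\tr H=0$.

For any metric let $I_m$ be the full contraction of $\nabla^m\Rm$ with itself, so that $I_0$ is the Kretschmann scalar. The tensor \eqref{riem} vanishes when $L$ is inserted in any slot. Hence $I_m=0$ for $g_0$, and the first variation $\delta I_m$ is gauge invariant. For an arbitrary symmetric tensor $h=\delta g$ put
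\begin{equation}\label{Psi}
\Psi_{ij}=\delta\Rm(L,e_i,L,e_j)=-\tfrac12\partial_v^2h_{ij}+\partial_v\nabla_{(i}h_{j)L}-\tfrac12\nabla_i\nabla_jh_{LL}.
\end{equation}
By \eqref{riem}, $\delta I_m$ involves only the component of $\delta(\nabla^m\Rm)$ on $(L,\dots,L;L,e_i,L,e_j)$. Each term of this component that contains a varied Christoffel symbol leaves at least one $L$ in a background curvature tensor, and so vanishes. The variations of the inverse metrics drop out for the same reason. Thus
\begin{equation}\label{dI}
\delta I_m=8(-1)^{m+1}\tr\bigl(H^{(m)}\,\partial_v^m\Psi\bigr).
\end{equation}

\section{Exact model of gravitational waves in Bianchi universes}

Let $A=B+\Theta$ be a real $2\times2$ matrix, with $B$ symmetric and $\Theta$ antisymmetric. In \eqref{rosen} take
\[
E=u^{-\Theta}u^{A},\qquad u>0,\quad v>0,\qquad \omega=\tfrac12\tr A .
\]
Then $r_0=u^\omega$, $\chi=u^{-1}u^{-\Theta}Bu^{\Theta}$ and $H^{(m)}=u^{-m-2}u^{-\Theta}H_mu^{\Theta}$, where
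\[
H_0=B^2-B+[B,\Theta],\qquad H_{m+1}=[H_m,\Theta]-(m+2)H_m .
\]
We assume that the wave is vacuum and not flat, that is, $\tr B^2=\tr B$ and $H_0\ne0$. Then $B$ is not a multiple of the identity and $0<\omega<1$. Since $[H_m,\Theta]$ is orthogonal to $H_m$, no $H_m$ vanishes. We fix a sequence $u_n\to\infty$ with $u_n^\Theta=1$.

The translations of $x$ and the maps $(u,v,x)\mapsto(\kappa u,v/\kappa,\kappa^{-A}x)$ are isometries. They act simply transitively on the slices $\Sigma_t$ of constant cosmic time $t=\sqrt{2uv}$. The Hubble parameter is $(1+2\omega)/3t$, so the expansion-normalized invariants are $t^{2m+4}I_m$. We call $t\,du/u$, $t\,dv/v$, $u^A dx$ the comoving coframe.

The Bianchi type is IV if $A$ has a Jordan block, VI$_h$ if its eigenvalues are real and distinct, and VII$_h$ if they are not real. Let $\lambda\le\lambda'$ be their real parts. The type IV wave of \cite{Osetrin} corresponds to
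\[
A=\begin{pmatrix}\omega&0\\-a&\omega\end{pmatrix},\qquad a=2\sqrt{\omega(1-\omega)},\qquad\lambda=\omega .
\]
In the notation of that paper, $u=x^0$, $v=x^1$, and our transverse coordinates are $x^2/a$ and $x^3-\mu x^2$.

The rates will be expressed through
\begin{equation}\label{qrho}
Q(u)=\int_{1/8}^u\gamma^{-1}du',\qquad q=1+\tr Q,\qquad \rho=u^\omega\det(1+Q)^{1/2}.
\end{equation}
We use the last two formulas for $u\ge1$, and extend $q$ and $\rho$ as constants to $u<1$. Define
\begin{equation}\label{rate}
\cR_m(t)=\frac{q(U)^{m+2}}{\rho(U)},\qquad\text{where}\quad U\,q(U)=t^2 .
\end{equation}
The symbol $\asymp$ means that a ratio is bounded above and below by positive constants, for large values of the argument. A change of integration variable gives
\begin{equation}\label{EQE}
EQE^T=u\;u^{-\Theta}\Bigl(\int_{1/(8u)}^1\sigma^{-A}\sigma^{-A^T}d\sigma\Bigr)u^{\Theta}.
\end{equation}

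For type IV, with $\ell=\log u$,
\[
\gamma^{-1}=u^{-2\omega}\begin{pmatrix}1&a\ell\\a\ell&1+a^2\ell^2\end{pmatrix}.
\]
Integration gives the following table. In its last row, $\det Q\asymp u^{2-4\omega}$ because the integral in \eqref{EQE} converges as $u\to\infty$.
\begin{center}
\begin{tabular}{llll}
\toprule
type IV & $q\asymp$ & $\rho\asymp$ & $\cR_m(t)\asymp$\\
\midrule
$1/2<\omega<1$ & $1$ & $u^{\omega}$ & $t^{-2\omega}$\\
$\omega=1/2$ & $\ell^3$ & $u^{1/2}\ell^2$ & $t^{-1}(\log t)^{3m+11/2}$\\
$0<\omega<1/2$ & $u^{1-2\omega}\ell^2$ & $u^{1-\omega}$ & $t^{p_m}(\log t)^{2m+4-p_m}$\\
\bottomrule
\end{tabular}
\end{center}
Here
\begin{equation}\label{pm}
p_m=\frac{m+1-(2m+3)\,\omega}{1-\omega}.
\end{equation}
For types VI$_h$ and VII$_h$, the form $\gamma^{-1}$ is comparable with $\mathrm{diag}(u^{-2\lambda},u^{-2\lambda'})$ in a suitable constant basis. Hence $q\asymp j_\lambda$ and $\rho^2\asymp u^{2\omega}j_\lambda j_{\lambda'}$, where $j_\lambda=1+\int_1^u\sigma^{-2\lambda}d\sigma$.

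In all cases $q$, $\rho$ and $\cR_m$ are comparable with a power times a power of a logarithm, and $u^\omega\le\rho\le u^\omega q$ for $u\ge1$. Consequently
\begin{equation}\label{dich}
\begin{aligned}
\lambda\ge\tfrac12&:\quad \cR_m(t)\to0\ \text{ for all }m,\\
\lambda<\tfrac12&:\quad \cR_m(t)\to\infty\ \text{ for all sufficiently large }m .
\end{aligned}
\end{equation}

We shall need a second Rosen chart. For $u>1/8$ set
\begin{equation}\label{cone}
x=Qy,\qquad v=1+\tilde v+\tfrac12\,y\cdot Qy .
\end{equation}
Substitution gives $g_0=-2\,du\,d\tilde v+|EQ\,dy|^2$. In this chart $H$ is unchanged, $\tilde\chi=\chi+(EQE^T)^{-1}$, and $\tilde r_0\asymp\rho$. The hypersurface $\tilde v=0$ lies on the future light cone of the point $(u,v,x)=(1/8,1,0)$.

Fix $k\in\mathbb R^2$ such that
\begin{equation}\label{k}
k\cdot Q(u)k\asymp q(u),\qquad k\cdot Q(1/5)k\ge6 .
\end{equation}
A large multiple of one of the basis vectors has these properties. Along a null ray $y=k$, $\tilde v=\mathrm{const}\ge0$, we then have
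\begin{equation}\label{ray}
t^2\asymp u\,q(u),\qquad \cR_m(t)\asymp q(u)^{m+2}/\rho(u).
\end{equation}

\section{Linear perturbations of an exact gravitational wave}

Let $h$ be a smooth solution of the linearized vacuum equations. We call it \emph{localized} if its support meets each slab $t_1\le t\le t_2$ in a compact set. Every solution with compactly supported Cauchy data is localized in a suitable gauge.

\subsection{The equation for the curvature perturbation}

Multiply $h$ by a function of $t$ that vanishes for $t\le1/2$ and equals $1$ for $t\ge1$. The linearized Ricci tensor $P$ of the product has compact support. From now on $\Psi$ refers to this product, which changes nothing for $t>1$.

The Bianchi identities express $\Box R_{\alpha\beta\gamma\delta}$ through second derivatives of the Ricci tensor and terms quadratic in the curvature. Linearize this relation and evaluate it on $(L,e_i,L,e_j)$. Every term that contains the background curvature has an $L$ in one of its slots, except $\delta R_{L\alpha L\beta}R_i{}^\alpha{}_j{}^\beta$. That term is proportional to $\delta R_{LLLL}=0$. Since $L\wedge e_i$ is parallel, we obtain the Teukolsky equation \cite{Teukolsky} of this background:
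\begin{equation}\label{teuk}
\Box\Psi_{ij}=\partial_v^2P_{ij}-2\partial_ve_{(i}P_{j)L}+e_ie_jP_{LL}+\chi_{ij}\partial_vP_{LL}.
\end{equation}

The source has a special structure. Let $\cF_n$ be the span of the functions $\partial_v^j\partial_x^\alpha S$, with $S\in C_c^\infty$ and $2j+|\alpha|\ge n$. This space is preserved by multiplication by functions of $u$. It is also preserved by $S\mapsto\eta(u)\int_0^uS\,du'$, where $\eta$ is a compactly supported cutoff equal to $1$ on the support of $P$.

For the Killing fields $\xi=\partial_{x^1},\partial_{x^2},L$, the current $j^\alpha=(P^{\alpha}{}_\beta-\frac12\delta^\alpha_\beta\tr P)\,\xi^\beta$ is conserved, and $j^u=-P(L,\xi)$. Therefore
\[
r_0^2\,P(L,\xi)=\eta(u)\int_0^u r_0^2\bigl(\partial_vj^v+\partial_x\cdot j^x\bigr)\,du' .
\]
The first two choices of $\xi$ give $P_{iL}\in\cF_1$. For $\xi=L$ we have $j^x=\gamma^{-1}P(L,\partial_x)\in\cF_1$, so $P_{LL}\in\cF_2$. Hence the right-hand side of \eqref{teuk} belongs to $\cF_4$.

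\subsection{Decay estimates}

In Rosen coordinates $r_0\Box\Phi=(-2\partial_u\partial_v+\partial_x\cdot\gamma^{-1}\partial_x)(r_0\Phi)$. The retarded solution of $-\Box\Phi=S$ is (see \cite{Gunther,Harte})
\begin{equation}\label{green}
\Phi(u,v,x)=\frac1{4\pi r_0(u)}\int_{u'<u}\frac{r_0(u')}{\sqrt{\det D}}\,S(u',v-\Lambda,x')\,du'\,d^2x',
\end{equation}
where $D=Q(u)-Q(u')$ and $\Lambda=\frac12(x-x')\cdot D^{-1}(x-x')$.

\begin{lemma}\label{lem:scalar}
For $S\in C_c^\infty$ and $v>0$,
\[
|\partial_v^j\partial_x^\alpha\Phi|\le C\rho(u)^{-1}\bigl(1+v/q(u)\bigr)^{-1-j-|\alpha|/2}.
\]
\end{lemma}

\begin{proof}
Let $S$ be supported in $u_-\le u\le u_+$. Then $\Phi=0$ for $u\le u_-$.

\emph{The region $u\ge u_++1$.} Here $D$ is comparable with $1+Q(u)$, so the prefactor in \eqref{green} is comparable with $1/\rho$. This proves the estimate when $v/q$ is bounded.

Let $v/q$ be large, and put $z=D^{-1}(x-x')$. On the support of the integrand, $v\le C+\Lambda\le C+Cq|z|^2$. Hence $|z|^2\ge cv/q\ge1$. We also have
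\[
\partial_x\Lambda=z,\qquad \partial_xz=D^{-1},\qquad \partial_{u'}z=D^{-1}\gamma^{-1}(u')z,\qquad \partial_{u'}\Lambda=\tfrac12z\cdot\gamma^{-1}(u')z\asymp|z|^2 .
\]
Applying $\partial_v^j\partial_x^\alpha$ produces terms $(\partial_v^nS)(u',v-\Lambda,x')$, multiplied by polynomials in $z$ of degree $2(n-j)-|\alpha|$ with bounded coefficients. Integrate by parts $n$ times in $u'$, using
\[
(\partial_vS)(u',v-\Lambda,x')=\frac1{\partial_{u'}\Lambda}\Bigl[(\partial_uS)(u',v-\Lambda,x')-\frac{d}{du'}S(u',v-\Lambda,x')\Bigr].
\]
Derivatives in $u'$ preserve the order in $z$, so each step gains $|z|^{-2}$. The integrand becomes $O(\rho^{-1}|z|^{-2j-|\alpha|})$. Finally, replace the variable $u'$ by $\Lambda$, which ranges over an interval of bounded length. This gains one more factor $|z|^{-2}$ and proves the estimate.

\emph{The region $u_-\le u\le u_++1$.} The substitution $x-x'=D^{1/2}\zeta$ gives $\Lambda=|\zeta|^2/2$ and shows that $\partial_v^j\partial_x^\alpha\Phi$ is bounded.

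For large $v$ write $D=(u-u')\Gamma(u,u')$, where $\Gamma$ is smooth and positive definite. Then $\Phi=\int\mathcal G(v-v',x-x')\,dv'd^2x'$, with
\[
\mathcal G(V,z)=\frac1{4\pi r_0(u)}\int\frac{r_0(u')}{\sqrt{\det\Gamma}}\,\delta(\sigma)\,S(u',v',x')\,du',\qquad
\sigma=(u-u')V-\tfrac12z\cdot\Gamma^{-1}z .
\]
The parameters $u,v',x'$ range over a compact set. For $V>0$ the zeros of $\sigma$ have $u'\le u$. At such a zero, $\partial_{u'}\sigma=-(u-u')\partial_{u'}\Lambda<0$ if $z\ne0$, and $\partial_{u'}\sigma=-V$ if $z=0$. So $\mathcal G$ is smooth for $V>0$. It vanishes unless $|z|^2\le CV$, and it satisfies $\mathcal G(\kappa^2V,\kappa z)=\kappa^{-2}\mathcal G(V,z)$. Hence $\partial_V^j\partial_z^\alpha\mathcal G=O(V^{-1-j-|\alpha|/2})$.
\end{proof}

The derivatives $\partial_v$ and $\partial_x$ commute with $\Box$, and the source in \eqref{teuk} lies in $\cF_4$. The lemma therefore gives $|\partial_v^m\Psi|\le C\rho^{-1}(1+v/q)^{-m-3}$. Using \eqref{dI} and $t^2=2uv$, we find
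\begin{equation}\label{pointwise}
t^{2m+4}|\delta I_m|\le C\,v^{m+2}\rho^{-1}(1+v/q)^{-m-3}.
\end{equation}

Fix a large $t$, and let $U$ be as in \eqref{rate}. Where $u\ge U$ on $\Sigma_t$, we have $v\le q(U)$ and $\rho(u)\ge\rho(U)$. There \eqref{pointwise} is at most $C\cR_m(t)$.

Where $u\le U$, the right-hand side of \eqref{pointwise} is at most $Ct^{-2}uq^{m+3}/\rho$. The function $uq^{m+3}/\rho$ is comparable with $u^\beta(\log u)^{\beta'}$ for some $\beta\ge1-\omega>0$. Up to a constant it is therefore largest at $u=U$, which again gives $C\cR_m(t)$.

\subsection{Perturbations that attain the estimate}

Let $\nu=(1,i)$, let $\mathfrak f=du\wedge(\theta^1+i\theta^2)$, and let $c$ be a complex constant. If $\Box\Phi=0$, the Hertz tensor
\[
h_{\alpha\beta}=\mathrm{Re}\bigl(c\,\mathfrak f_\alpha{}^\gamma\,\mathfrak f_\beta{}^\delta\,\nabla_\gamma\nabla_\delta\Phi\bigr)
\]
solves the linearized vacuum equations \cite{Araneda}. For real $\Phi$ it has $h(L,\cdot)=0$ and $h_{ij}=\mathrm{Re}(c\nu_i\nu_j)\partial_v^2\Phi$. By \eqref{Psi} and \eqref{dI},
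\[
\delta I_m=4(-1)^m\,\mathrm{Re}\bigl(c\,\nu^TH^{(m)}\nu\bigr)\,\partial_v^{m+4}\Phi .
\]
Since $H_m$ is real, symmetric, trace-free and nonzero, we can choose $c$ with $\mathrm{Re}(c\,\nu^TH_m\nu)\ne0$.

Take $\Phi$ from \eqref{green} with $S=S_1(u,x)S_2(v)$ supported near $(u,v,x)=(1/8,1,0)$. Here $S_1\ge0$ is nonzero and $S_2^{(m+4)}(1)\ne0$. Then $\Box\Phi=0$ near $\Sigma_1$ and to its future, so $h$ defines a localized solution. On the ray $y=k$, $\tilde v=0$,
\[
v-\Lambda=1-\tfrac12k\cdot Q(u')k+k\cdot x'-\tfrac12\bigl(Q(u')k-x'\bigr)\cdot D^{-1}\bigl(Q(u')k-x'\bigr).
\]
This tends to $1$ as the support of $S_1$ shrinks, uniformly for $u\ge1$. For a small support, $S_2^{(m+4)}(v-\Lambda)$ is thus bounded away from zero with a fixed sign, and $|\partial_v^{m+4}\Phi|\asymp1/\rho$. At the points $u=u_n$ of the ray, \eqref{ray} gives $t^{2m+4}|\delta I_m|\asymp\cR_m(t)$.

Together with \eqref{dich} and \eqref{pm}, this proves the following result.

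\begin{theorem}\label{thm:lin}
For every non-flat Bianchi plane wave of Section 3, every $m\ge0$ and every localized solution of the linearized vacuum equations,
\[
\sup_{\Sigma_t}\,t^{2m+4}|\delta I_m|\le C\,\cR_m(t)\qquad\text{for large }t .
\]
For each $m$, some localized solution attains this rate along a sequence $t\to\infty$.

In particular, all normalized invariants of all localized solutions decay if and only if $\lambda\ge1/2$. For type IV, there is a localized solution with $t^{2m+4}\delta I_m$ unbounded if and only if $\omega\le(m+1)/(2m+3)$.
\end{theorem}

\section{Nonlinear perturbations of an exact gravitational wave}

Near the ray $y=k$, the growing perturbation will be replaced by an exact colliding wave in the chart \eqref{cone}. A compact piece of it must then be glued into the Cauchy data. The Killing fields of $g_0$ obstruct such gluing. We remove them by a second weak wave and a reflection symmetry. The ideas of destroying Killing fields by a perturbation and of using parity in gluing appear in \cite{BCS} and \cite{CD}, respectively.

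\subsection{Exact colliding waves with a given radiation field}

\begin{lemma}\label{lem:strip}
Let \eqref{rosen} be a vacuum plane wave on $u\ge u_0>0$, and put $s=\log u$. Suppose that $u\chi$ and all its $s$-derivatives are bounded, and that $u\tr\chi\ge c>0$. Let $f(v)$ be a smooth symmetric trace-free matrix on a compact interval, vanishing near an endpoint $v_0$.

For small $\varepsilon$ there is a smooth vacuum metric
\[
g=-2e^{2\varphi(u,v)}du\,dv+|Z(u,v)E\,dx|^2,
\]
defined for all $u\ge u_0$ and all $v$ in the interval, and equal to $g_0$ near $v=v_0$. It satisfies $\varphi=O(\varepsilon/r_0)$, $Z-1=O(\varepsilon/r_0)$ and
\begin{equation}\label{Iexact}
u^{m+2}I_m=8(-1)^m\frac{\varepsilon}{r_0}\tr\bigl(u^{m+2}H^{(m)}f^{(m+1)}\bigr)+O(\varepsilon^2/r_0).
\end{equation}
Each $O$-estimate holds with all derivatives in $s$ and $v$.
\end{lemma}

\begin{proof}
Put $F=r_0^2$, and define $G(v)$ by
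\[
G''=-\varepsilon^2\tr f^2,\qquad G(v_0)=G'(v_0)=0 .
\]
Let $W=r^2=F+G$. We seek $\mathcal E=ZE$ with $\det\mathcal E=W$ and
\begin{equation}\label{frame}
\mathcal E_s\mathcal E^{-1}=\frac{F_s}{2W}+X,\qquad \mathcal E_v\mathcal E^{-1}=\frac{G'}{2W}+\frac Yr+wJ .
\end{equation}
Here $X$ and $Y$ are symmetric and trace-free, and $J$ generates rotations. The area equation $W_{uv}=0$ already holds. The integrability conditions for \eqref{frame} and the other vacuum equations for colliding waves \cite{Szekeres,Griffiths} become
\begin{gather}
Y_s=-\frac{G'}{2r}X,\qquad w_sJ=\frac{[X,Y]}r,\qquad
X_v=-w[X,J]-\frac{G'}{2W}X-\frac{F_s}{2Wr}Y,\label{sys}\\
\varphi_{sv}=\frac{F_sG'}{4W^2}-\frac{\tr XY}{2r},\label{phi}
\end{gather}
together with the vanishing of the two constraints
\[
\mathsf C_1=\frac{G''}2-\frac{G'^2}{4W}-\varphi_vG'+\frac{\tr Y^2}2,\qquad
\mathsf C_2=\frac{F_{ss}}2-\frac{F_s^2}{4W}-\Bigl(\varphi_s+\frac12\Bigr)F_s+\frac{W\tr X^2}2 .
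\]
Let $X_0$ be the trace-free part of $u\chi$. We prescribe $Y=\varepsilon f$ and $w=\varphi=0$ at $s=\infty$. At $v=v_0$ we prescribe $X=X_0$, $\varphi=0$ and $\mathcal E=E$.

\emph{Existence.} The hypotheses give $\int_s^\infty r_0^{-1}ds'\le C/r_0$. Take a continuous $X$ with $\sup|X-X_0|\le1$. Integrate the first two equations of \eqref{sys} from $s=\infty$ to obtain $Y$ and $w$. Then integrate the right-hand side of the third from $v_0$ to obtain a new $X$. The quantities $G$, $Y$ and $w$ are $O(\varepsilon)$, so this map preserves the ball and has Lipschitz constant $O(\varepsilon)$. Its fixed point satisfies
\begin{equation}\label{est}
X-X_0=O(\varepsilon/r_0),\qquad w=O(\varepsilon/r_0),\qquad Y-\varepsilon f=O(\varepsilon^2/r_0).
\end{equation}

\emph{Derivatives.} Suppose that \eqref{est} holds for derivatives up to order $n$. Equations \eqref{sys} give it for all derivatives of order $n+1$, except $\partial_v^{n+1}Y$, $\partial_v^{n+1}w$ and $\partial_s^{n+1}X$. The first two are estimated, in this order, by differentiating their integral formulas. The last is estimated from the third equation of \eqref{sys}, which is a linear ordinary differential equation for $X$ on a compact interval. By induction, the solution is smooth and \eqref{est} holds to all orders.

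Integrating \eqref{phi} and \eqref{frame} now gives $\varphi=O(\varepsilon/r_0)$ and $Z-1=O(\varepsilon/r_0)$, and also
\begin{equation}\label{ZZ}
\partial_v(Z^TZ)=2\varepsilon f/r_0+O(\varepsilon^2/r_0).
\end{equation}
Near $v_0$ we have $f=G=0$, so the solution is $g_0$ there.

\emph{Constraints.} Substituting \eqref{sys} and \eqref{phi} gives $\partial_s\mathsf C_1=0$ and $\partial_v\mathsf C_2=0$. At $s=\infty$, $\mathsf C_1=\frac12(G''+\varepsilon^2\tr f^2)=0$. At $v=v_0$, $\mathsf C_2=0$ because $g_0$ is vacuum. Hence $g$ is vacuum.

\emph{Invariants.} For $u_*\ge u_0$ use the coordinates $\hat u=u/u_*\in[1,2]$, $v$ and $\hat x=u_*^{-1/2}E(u_*)x$. In them, the metrics $g_0/u_*$ and their inverses are bounded with all derivatives, uniformly in $u_*$. The metric $g/u_*$ differs from $g_0/u_*$ by $O(\varepsilon/r_0)$. Also $I_m[g/u_*]=u_*^{m+2}I_m[g]$, and $I_m$ is a smooth function of the $(m+2)$-jet of the metric. By Taylor's formula, $u^{m+2}I_m$ equals its linearization up to $O(\varepsilon^2/r_0^2)$.

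For $h=g-g_0$, the form $h(L,\cdot)$ is a multiple of $du$. So \eqref{Psi} reduces to $\Psi=-\frac12\partial_v^2(Z^TZ)$, and \eqref{Iexact} follows from \eqref{dI} and \eqref{ZZ}.
\end{proof}

The lemma applies in the original chart. It also applies in the chart \eqref{cone} on $u\ge u_0$, for any $u_0>1/8$. Indeed, $u\tilde\chi$ is bounded by \eqref{EQE}, and $u\tr\tilde\chi\ge2\omega$. The $s$-derivatives of $u\tilde\chi$ are bounded because $\tilde\chi'+\tilde\chi^2=H$.

\subsection{Removal of the Killing fields}

Apply Lemma \ref{lem:strip} in the original chart on $u\ge1/4$, $0\le v\le1$, with $v_0=1$, profile $f_1$ and amplitude $\varepsilon_1$. Extend the result by $g_0$ to $v\ge1$. This gives a vacuum metric $g_1$ on $t>0.9$.

Let $\cD_0$ and $\cD_1$ be the Cauchy data of $g_0$ and $g_1$ on $\Sigma_1$. The comoving frame differentiates functions of $(u,v)$ by $u\partial_u$ and $v\partial_v$, and $v\le1$ wherever $g_1\ne g_0$. Hence $\cD_1-\cD_0=O(\varepsilon_1u^{-\omega})$, with all derivatives, in the homogeneous metric of $\Sigma_1$.

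Let $p_0$ be a point with $u=1$, $v=1/2$, $x\ne0$ and $k\cdot x=0$. Choose $f_1$ with $f_1'=f_1'''=0$ and $f_1''=\Xi$ at $v=1/2$. By \eqref{Iexact}, at $p_0$,
\[
dI_0=8\varepsilon_1\tr(H\Xi)\,dv+O(\varepsilon_1^2),\qquad
dI_1=-8\varepsilon_1\tr\bigl((u^{-\omega}H')'\,\Xi\bigr)\,du+O(\varepsilon_1^2).
\]
Both $H$ and $(u^{-\omega}H')'$ are nonzero, so $\Xi$ can be chosen to make both traces nonzero. For small $\varepsilon_1\ne0$, the invariants $I_0$ and $I_1$ are then independent functions of $(u,v)$ near $p_0$.

A Killing field $\xi$ near $p_0$ annihilates these invariants, so it has only $x$-components. The mixed components of the Killing equation give $\partial_u\xi=\partial_v\xi=0$. Thus $\xi$ is a Killing field of each of the flat metrics $|ZE\,dx|^2$. Their conformal class varies with $u$, because $X\ne0$. A nonzero infinitesimal rotation determines the conformal class, so $\xi$ has no rotational part. \emph{The only Killing fields of $g_1$ near $p_0$ are therefore the translations of $x$.} We now fix such an $\varepsilon_1$, as small as we wish.

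\subsection{The growing wave and its Cauchy data}

Define
\[
b^\pm=\beta(v)\mp k\cdot x+\tfrac12k\cdot Q(u)k,\qquad \beta(v)=\min(v-1,\,2v-2),
\]
and write $b=b^+$. We claim that
\begin{equation}\label{sep}
b^++b^->2\qquad\text{on }\Sigma_1\cap\{u\ge1/8\}.
\end{equation}
For $u\le1/5$ this holds because $\beta\ge3/2$. For $u\ge1/5$ it follows from $\beta>-2$ and \eqref{k}.

Let $M=\{t>0.9,\ b<1\}$ and $\cV=\{u>1/8,\ \tilde v\ge0\}$. On $\cV$ we have $v\ge1$ and
\begin{equation}\label{bV}
b=\tilde v+\tfrac12(y-k)\cdot Q(y-k),\qquad v\le1+2b+k\cdot Qk .
\end{equation}
On $M\cap\cV$ it follows that $0\le\tilde v<1$ and $2u(3+k\cdot Qk)>0.81$. The left-hand side of the last inequality equals $0.75$ at $u=1/8$. Hence $u\ge u_0$ on $M\cap\cV$, for some $u_0>1/8$.

Apply Lemma \ref{lem:strip} in the chart \eqref{cone} on $u\ge u_0$, $0\le\tilde v\le1$, with endpoint $\tilde v=0$ and amplitude $\varepsilon_2$. Choose the profile $f_2$ so that
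\begin{equation}\label{f2}
\tr\bigl(H_mf_2^{(m+1)}(1/10)\bigr)\ne0 .
\end{equation}
Let $g'$ be this solution on $M\cap\cV$, and $g_1$ on the rest of $M$. Both equal $g_0$ near $\tilde v=0$, so $g'$ is a smooth vacuum metric on $M$. Let $\cD'$ be its data on $\Sigma_1\cap M$.

Take a cutoff $\eta$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. The tensor $\eta(b)(\cD'-\cD_1)$ is smooth. It is supported in $\Sigma_1\cap\cV\cap\{b\le3/4\}$, which is compact by \eqref{bV}. By \eqref{sep}, its mirror image under $x\mapsto-x$ is supported in $\{b>5/4\}$.

Add both tensors to $\cD_1$, and call the result $\cD_{\varepsilon_2}$. These data are invariant under the reflection, and they tend to $\cD_1$ in $C^\infty$ as $\varepsilon_2\to0$. They satisfy the vacuum constraints outside the compact set
\[
\mathcal K=\Sigma_1\cap\cV\cap\{1/2\le b\le3/4\}
\]
and its mirror image.

We correct the constraints with the following theorem of Corvino and Schoen \cite{CS} and Chru\'sciel and Delay \cite{CD}; see also \cite{CH} for the uniformity of the estimates. Recall that Killing initial data (KIDs) are the elements of the kernel of the adjoint linearized constraint operator. They correspond to Killing fields of the development \cite{Moncrief}. A KID that vanishes on an open subset of a connected domain vanishes identically \cite[Section 2]{CH}.

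\medskip\noindent\textbf{Gluing theorem.} \emph{Let smooth vacuum data $\cD_1$ have no nonzero KIDs on a connected, relatively compact domain $\Omega$ with smooth boundary. Let smooth data $\cD_\varepsilon$ tend to $\cD_1$ in $C^\infty(\overline\Omega)$ and satisfy the vacuum constraints outside a fixed compact subset of $\Omega$. Fix $N$. Then, for small $\varepsilon$, there are smooth corrections supported in $\overline\Omega$ and tending to zero in $C^N$ that make $\cD_\varepsilon$ vacuum data.}
\medskip

Consider the open set
\[
\mathcal O=\Sigma_1\cap\{u>1/8,\ b^+>1/4,\ b^->1/4,\ x\ne0\}.
\]
By \eqref{sep}, it is given by $u>1/8$, $x\ne0$ and $|k\cdot x|<\mu(u)$, for a continuous function $\mu>3/4$. So it is connected and contains $p_0$. It also contains $\mathcal K$, since on $\mathcal K$ we have $b^+\ge1/2$ and $b^->5/4>b^+$, which forces $x\ne0$.

The reflection acts freely on $\mathcal O$, and the data descend to the quotient. In the quotient choose a connected, relatively compact smooth domain $\Omega$ that contains the image of $\mathcal K$ and the image of a path from $p_0$ to its mirror point. The preimage of $\Omega$ is then connected.

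A KID of $\cD_1$ on $\Omega$ lifts to a reflection-invariant KID on the preimage. Near $p_0$ the lift is a translation of $x$, so it is that translation everywhere. Translations are odd under the reflection, and hence the KID is zero.

The gluing theorem therefore applies in the quotient. Lifting the correction, we obtain smooth vacuum data $\cD$ on all of $\Sigma_1$ with two properties:
\begin{itemize}
\item[(i)] $\cD=\cD'$ on $\{b<1/4\}$;
\item[(ii)] $\cD-\cD_1$ has compact support and tends to zero in $C^N$ as $\varepsilon_2\to0$.
\end{itemize}

\subsection{Evolution of the glued data}

It remains to show that the gluing does not disturb the growing wave. On $M$ put $\tilde b=b+\tilde v$ in $\cV$, and $\tilde b=b$ elsewhere. This function is locally Lipschitz and piecewise smooth.

Where $v\ge1$ outside $\cV$, we have $g'=g_0$ and $d\tilde b$ is null. In the two remaining regions, $v\le1$ and $\cV$, direct computation gives
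\[
g'^{-1}(d\tilde b,d\tilde b)=-2e^{-2\varphi}|\zeta|^2+|Z^{-T}\zeta|^2\le0
\]
for small $\varepsilon_1,\varepsilon_2$. Here $\zeta=E^{-T}k$ in the first region and $\zeta=E^{-T}(y-k)$ in the second. In all regions $L$ is null and future directed, and $L\tilde b>0$. Hence \emph{$\tilde b$ does not decrease along future-directed causal curves of $g'$}.

Next, the components of $g'-g_0$ in the comoving frame are uniformly $O(|\varepsilon_1|+|\varepsilon_2|)$. Outside $\cV$ this is immediate. In $\cV$, with $\zeta_0=E^{-T}y$,
\[
EQ\,dy=\theta-\zeta_0\,du,\qquad du\,d\tilde v=du\,dv-(\zeta_0\,du)\cdot\theta+\tfrac12|\zeta_0\,du|^2 .
\]
The comoving size of $\zeta_0\,du$ is $u|\zeta_0|/t=(u|\zeta_0|^2/2v)^{1/2}$. This is bounded, because \eqref{EQE} gives $v\ge\frac12y\cdot Qy\ge cu|\zeta_0|^2$. The claim now follows from the bounds on $\varphi$ and $Z-1$.

Consequently $t$ is a time function for $g'$, and causal curves have bounded speed in the complete homogeneous metrics of the slices $\Sigma_t$. Let
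\[
M'=\{p\in M:\ t\ge1,\ \tilde b<1/4\}.
\]
A past-directed causal curve from a point of $M'$ cannot increase $\tilde b$, and it cannot escape to infinity while $t\ge1$. So every inextendible such curve reaches $\Sigma_1\cap M'$. Since $\tilde b\ge b$, property (i) gives $\cD=\cD'$ on this set.

By the uniqueness theorem of Choquet-Bruhat and Geroch \cite{CBG}, $(M',g')$ embeds isometrically in the maximal globally hyperbolic development of $\cD$. Its image contains the past, down to $\Sigma_1$, of each of its points.

Let $\tau$ be the Lorentzian distance from the initial slice in that development. For the unperturbed wave, $\tau=t-1$. In $M'$ the comoving curves are timelike with length at least $(t-1)/2$, and every causal curve from $\Sigma_1$ has length at most $2(t-1)$. Thus $\tau\asymp t$ on $M'$.

The points $p_n$ with $u=u_n$, $\tilde v=1/10$, $y=k$ have $\tilde b=1/5$, so they lie in $M'$ for large $n$. Fix a small $\varepsilon_2\ne0$. By \eqref{Iexact} and \eqref{f2},
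\[
|I_m(p_n)|\ge c\,u_n^{-m-2}/\rho(u_n).
\]
Combining this with \eqref{ray}, we reach the main result.

\begin{theorem}\label{thm:nonlin}
Fix a non-flat Bianchi plane wave of Section 3, integers $m,N\ge0$, and $\delta>0$. There are smooth vacuum Cauchy data on $\Sigma_1\cong\mathbb R^3$ with the following properties.
\begin{enumerate}
\item The induced metric and the second fundamental form differ from those of the wave by less than $\delta$, together with their covariant derivatives up to order $N$, uniformly in the homogeneous metric of $\Sigma_1$.
\item The maximal globally hyperbolic development contains points $p_n$ with $\tau(p_n)\to\infty$ and
\[
\tau^{2m+4}|I_m|\ge c\,\cR_m(\tau)\quad\text{at }p_n,\qquad c>0 .
\]
\end{enumerate}
In particular, if $\lambda<1/2$ and $m$ is sufficiently large, then $\tau^{2m+4}I_m$ is unbounded.

For the Bianchi IV wave this holds whenever $\omega\le(m+1)/(2m+3)$, so the wave is nonlinearly unstable for every $0<\omega<1/2$. For $\omega\le1/3$ one may take $m=0$, and then
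\[
\tau^4\bigl|R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}\bigr|\ge c\,\tau^{p_0}(\log\tau)^{4-p_0}\quad\text{at }p_n,\qquad p_0=\frac{1-3\omega}{1-\omega}.
\]
\end{theorem}

\section{Discussion}

The instability does not depend on coordinates or observers, because $I_m$ and $\tau$ are defined geometrically. In any orthonormal frames at the points $p_n$, some component of $\tau^{m+2}\nabla^m\Rm$ is unbounded. For an exact Bianchi plane wave these components are bounded in the comoving frame. The growth therefore cannot be absorbed into a change of the wave parameters.

The mechanism can be read from \eqref{rate}. A wave packet moving obliquely to the background wave has amplitude of order $1/\rho$, and its frequency in Hubble units is of order $q$. For $\lambda<1/2$ the transverse expansion is slow enough that $q$ grows as a power. The invariant $I_m$ pairs $m+2$ derivatives of the packet with the background curvature, which gives $q^{m+2}/\rho$.

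In the perturbations of \cite{Osetrin}, $h_{LL}=0$, and $h_{iL}$ and $h_{ij}$ depend only on $u$. By \eqref{Psi} and \eqref{dI}, they have $\delta I_m=0$ for all $m$, so they cannot detect this effect. Theorem \ref{thm:lin} supports the conclusion of that paper in its range $1/2<\omega<1$, now for all localized perturbations, and extends it to $\omega=1/2$. Theorem \ref{thm:nonlin} shows that it fails for $\omega<1/2$.

For type VII$_h$, where $\lambda=\omega$, Theorem \ref{thm:nonlin} establishes an instability of the kind proposed in \cite{HC} when $\omega<1/2$. For $\omega\ge1/2$, any growth of the frame variables of \cite{HC} is not reflected in the invariants $I_m$ of localized linear perturbations.

The results have three limits. The growth is relative to the expansion scale, and no singularity formation is asserted. The data of Theorem \ref{thm:nonlin} are not compactly supported perturbations, since they include the weak plane-symmetric tail $\cD_1-\cD_0$. For $\lambda\ge1/2$, only the linear decay of the invariants $I_m$ is proved here.

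\section{Conclusion}

Optimal late-time rates have been obtained for the normalized invariants $I_m$ of localized linear perturbations of the Bianchi IV, VI$_h$ and VII$_h$ plane waves. They all decay exactly when both transverse exponents have real part at least $1/2$. In every other case, exact vacuum solutions with arbitrarily close Cauchy data have an unbounded normalized invariant. For the Bianchi IV wave, the successive invariants become unstable at $\omega=1/3,\,2/5,\,3/7,\dots$, and these thresholds accumulate at $\omega=1/2$.

\begin{thebibliography}{99}
\bibitem{LIGO} B. P. Abbott et al., Phys. Rev. Lett. \textbf{116} (2016) 061102.
\bibitem{Siklos} S. T. C. Siklos, Class. Quantum Grav. \textbf{8} (1991) 1587.
\bibitem{HW} C. G. Hewitt and J. Wainwright, Class. Quantum Grav. \textbf{10} (1993) 99.
\bibitem{HHC} S. Hervik, R. van den Hoogen and A. Coley, Class. Quantum Grav. \textbf{22} (2005) 607.
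\bibitem{BT} J. D. Barrow and C. G. Tsagas, Structure and stability of the Lukash plane-wave spacetime, Class. Quantum Grav. \textbf{22} (2005) 825.
\bibitem{HC} S. Hervik and A. Coley, Inhomogeneous perturbations of plane-wave spacetimes, arXiv:gr-qc/0505108.
\bibitem{Harte} A. I. Harte, Tails of plane wave spacetimes: Wave-wave scattering in general relativity, arXiv:1309.5020.
\bibitem{Araneda} B. Araneda, Parallel spinors, pp-waves, and gravitational perturbations, arXiv:2204.13673.
\bibitem{Osetrin} K. E. Osetrin, Linear perturbations of an exact gravitational wave in the Bianchi IV universe, arXiv:2602.03212.
\bibitem{Teukolsky} S. A. Teukolsky, Astrophys. J. \textbf{185} (1973) 635.
\bibitem{Gunther} P. G\"unther, Arch. Rational Mech. Anal. \textbf{18} (1965) 103.
\bibitem{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, KIDs are non-generic, Ann. Henri Poincar\'e \textbf{6} (2005) 155.
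\bibitem{CD} P. T. Chru\'sciel and E. Delay, On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications, M\'em. Soc. Math. France \textbf{94} (2003).
\bibitem{Szekeres} P. Szekeres, Colliding plane gravitational waves, J. Math. Phys. \textbf{13} (1972) 286.
\bibitem{Griffiths} J. B. Griffiths, \emph{Colliding Plane Waves in General Relativity}, Oxford University Press, 1991.
\bibitem{CS} J. Corvino and R. Schoen, On the asymptotics for the vacuum Einstein constraint equations, J. Differential Geom. \textbf{73} (2006) 185.
\bibitem{CH} J. Corvino and L.-H. Huang, Localized deformation for initial data sets with the dominant energy condition, arXiv:1606.03078.
\bibitem{Moncrief} V. Moncrief, J. Math. Phys. \textbf{16} (1975) 493.
\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. \textbf{14} (1969) 329.
\end{thebibliography}

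\end{document}
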